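\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\real}{Re}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\ftil}{\widetilde{f}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Denoising modulo samples: short proofs of the $k$-NN error rate\\ and of SDP tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Lipschitz function $f:[0,1]^d\to\mathbb{R}$ is observed at $n$ grid points, with Gaussian noise, and only modulo $1$. Fanuel and Tyagi proved that $k$NN (nearest neighbor) averaging on the unit circle, followed by sequential unwrapping, recovers the samples of $f$ up to an integer shift with uniform error $O((\frac{\log n}{n})^{\frac{1}{d+2}})$. We give a short, self-contained proof of their non-asymptotic theorem, for the same algorithm and the same $k$, with a smaller constant and one hypothesis fewer. The error of the circular mean is read off from the signs of two real sums, which avoids the bias--variance decomposition in the complex plane and Bernstein's inequality.

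We also give a short proof of their second main result, on the tightness of a semidefinite relaxation (SDP) for denoising on a graph. A maximum principle takes the place of the dual certificate. It shows that the SDP has a unique solution, of rank $1$, for \emph{arbitrary} data whenever $\lambda\Delta\le 1/2$, where $\lambda$ is the regularization parameter and $\Delta$ the maximum degree. The constant $1/2$ in this statement is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}
Self-reset analog to digital converters and interferometric imaging systems record a signal only up to a multiple of a fixed period. After rescaling, their output can be modeled as
\begin{equation}\label{eq:model}
y_x=(f(x)+\eta_x)\bmod 1;\qquad x\in\calX,
\end{equation}
where $\calX\subset[0,1]^d$ is a set of $n$ sampling points, $f$ is an unknown function and $\eta_x$ is noise. The task is to estimate the values $f(x)$, up to an integer shift common to all $x$.

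Cucuringu and Tyagi \cite{CT} approached this task by first denoising the points $\exp(\iota2\pi y_x)$ on the unit circle, and then unwrapping the result. Fanuel and Tyagi \cite{FT} obtained two main results in this framework: a uniform error rate when the denoiser is a $k$NN average, and a tightness guarantee when it is a semidefinite program. We give simpler proofs of both. No result of \cite{FT} is used, and the proofs need only elementary probability and linear algebra.

\subsection{Error rates for $k$NN denoising and unwrapping}
The central result of \cite{FT} can be stated informally as follows. Its non-asymptotic form is \cite[Theorem 4]{FT}, and is contained in Theorem~\ref{thm:main} below.

\begin{theorem}\label{thm:informal}
In \eqref{eq:model}, let $f$ be Lipschitz, let $\calX$ be the uniform grid, and let the $\eta_x$ be independent centered Gaussians of standard deviation $\sigma\le\frac1{2\pi}$. For large $n$ and a suitable $k$, the output $\ftil$ of $k$NN denoising followed by sequential unwrapping satisfies, with probability at least $1-1/n$,
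\[
\min_{q\in\bbZ}\ \max_{x\in\calX}\ |\ftil(x)+q-f(x)|=O\Big(\Big(\frac{\log n}{n}\Big)^{\frac1{d+2}}\Big).
\]
\end{theorem}

The proof in \cite{FT} estimates the position of a local average in $\mathbb{C}$, transfers this estimate to the circle, and then converts it into a bound on the angle. But the algorithm only uses the direction of the average. A vector points into a given narrow sector exactly when it lies on the correct side of the two lines bounding the sector. Each of these two conditions says that a sum of independent bounded real variables is positive. If the sector is twice as wide as the local variation of $f$ requires, then \emph{every summand has a positive mean}. Hence there is no need to center the sum, to rescale it, or to compute its variance. The unwrapping stage is then handled, in all dimensions at once, by exhibiting the solution of its recursion.

\subsection{Tightness of the SDP for denoising on a graph}
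Let $G$ be a graph on $n$ vertices with Laplacian $L$ and maximum degree $\Delta$, and let $\lambda\ge0$. For data $z$ in the set $\bbT_n$ of vectors in $\mathbb{C}^n$ with entries of modulus $1$, the denoiser of \cite{CT} is
\begin{equation}\label{prog:qcqp}
\min_{g\in\bbT_n}\ \norm{g-z}_2^2+\lambda g^*Lg, \tag{QCQP}
\end{equation}
and its semidefinite relaxation is
\begin{equation}\label{prog:sdp}
\min_{X\in\mathbb{C}^{(n+1)\times(n+1)}}\Tr(TX)\quad\text{s.t.}\quad X\succeq0,\ X_{ii}=1;\qquad
T=\begin{pmatrix}\lambda L&-z\\-z^*&0\end{pmatrix}. \tag{SDP}
\end{equation}
By \cite[Theorem 7]{FT}, the relaxation is tight if $\lambda\Delta$ is small and $z$ is uniformly close to a ground truth signal. It turns out that the second condition is unnecessary; see Theorem~\ref{thm:sdp} for the full statement.

\begin{theorem}\label{thm:sdp_informal}
If $\lambda\Delta\le1/2$, then for every $z\in\bbT_n$ the solution of \eqref{prog:sdp} is unique and has rank $1$.
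\end{theorem}

\subsection{Notation and outline of paper}
\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$ and $\iota=\sqrt{-1}$. The wrap around distance between $t,t'\in[0,1)$ is $d_w(t,t')=\min\{|t-t'|,1-|t-t'|\}$. A function is $M$-Lipschitz, where $M>0$, if $|f(x)-f(x')|\le M\norm{x-x'}_\infty$ for all $x,x'$. Hermitian inner products are linear in the first argument. Results of \cite{FT} are numbered as in its arXiv version.

\paragraph{Outline of paper.} Section~\ref{sec:knn} proves the error bound and Section~\ref{sec:sdp} proves tightness; the two sections are independent. Section~\ref{sec:discussion} compares the arguments with earlier ones and records where their ingredients come from.

\section{Analysis of $k$NN denoising and unwrapping}\label{sec:knn}
We recall the algorithm of \cite{FT}, prove one lemma for each of its two stages, and then substitute the parameters.

\subsection{Problem setup}
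Let $m\ge2$, $n=m^d$ and $\calX=\{0,\frac1{m-1},\dots,1\}^d$. We observe \eqref{eq:model}, where $f:[0,1]^d\to\mathbb{R}$ is $M$-Lipschitz and the $\eta_x$ are independent centered Gaussians of variance $\sigma^2$. Put $\rho=\bbE\, e^{\iota2\pi\eta_x}=e^{-2\pi^2\sigma^2}$, so that
\begin{equation}\label{eq:mean}
\bbE\sin\big(2\pi(a\pm\eta_x)\big)=\rho\sin(2\pi a),\qquad a\in\mathbb{R}.
\end{equation}
Given $k\in[n]$, the algorithm proceeds as follows.
\begin{enumerate}
\item \textbf{Denoising} \cite[Algorithm 1]{FT}. For $x\in\calX$, take the smallest closed $\ell_\infty$ ball centered at $x$ that contains at least $k$ grid points, and let $\calN_k(x)$ be the set of grid points in it. Define $R(x)\ge0$ and $\ghat(x)\in[0,1)$ by
\begin{equation}\label{eq:denoise}
\sum_{u\in\calN_k(x)}e^{\iota2\pi y_u}=R(x)\,e^{\iota2\pi\ghat(x)},
\end{equation}
with $\ghat(x)=0$ if the sum vanishes.

\item \textbf{Unwrapping} \cite[Algorithm 2]{FT}. For $x\in\calX\setminus\{0\}$, obtain $x^-$ by lowering the last nonzero coordinate of $x$ by one grid step. Set recursively
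\begin{equation}\label{eq:unwrap}
\ftil(0)=\ghat(0),\qquad \ftil(x)=\text{the point of }\ghat(x)+\bbZ\text{ nearest to }\ftil(x^-).
\end{equation}
\end{enumerate}
In \cite{FT}, the update is written as a three-case rule, which adds to $\ftil(x^-)$ the number in $(-\frac12,\frac12)$ congruent to $\ghat(x)-\ghat(x^-)$ modulo $1$. Since $\ftil(x^-)\in\ghat(x^-)+\bbZ$, this is the same as \eqref{eq:unwrap}. Ties may be broken arbitrarily; none occurs on the event we consider.

Let $\theta(x)\in[-\frac12,\frac12)$ be the signed error of the first stage, that is,
\[
\ghat(x)\equiv f(x)+\theta(x)\pmod 1,\qquad\text{so that}\qquad |\theta(x)|=d_w\big(\ghat(x),f(x)\bmod 1\big).
\]

\subsection{Denoising the mod 1 samples}
The following lemma bounds the wrap around error directly.

\begin{lemma}[Denoising]\label{lem:denoise}
Let $0<\eps\le\frac1{10}$ and suppose that $\frac{M(k-1)^{1/d}}{m-1}\le\eps$. Then for each $x\in\calX$,
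\[
\Pr\big(|\theta(x)|\ge2\eps\big)\le2\exp(-4\rho^2k\eps^2).
\]
\end{lemma}
\begin{proof}
Let $\ell=\lfloor(k-1)^{1/d}\rfloor\le m-1$. The point $x$ lies in a cubic block of $(\ell+1)^d\ge k$ grid points, whose diameter is $\frac{\ell}{m-1}$. Hence $a_u:=f(u)-f(x)$ satisfies $|a_u|\le\eps$ for all $u\in\calN_k(x)$.

By \eqref{eq:denoise} we have $\sum_{u\in\calN_k(x)} e^{\iota2\pi(a_u+\eta_u)}=R(x)e^{\iota2\pi\theta(x)}$. Multiplying this identity and its conjugate by $e^{\iota4\pi\eps}$, and taking imaginary parts, gives
\begin{equation}\label{eq:signs}
S_\pm:=\sum_{u\in\calN_k(x)}\sin\big(2\pi(2\eps\pm(a_u+\eta_u))\big)=R(x)\sin\big(2\pi(2\eps\pm\theta(x))\big).
\end{equation}
If $|\theta(x)|\ge2\eps$, then $2\eps-|\theta(x)|\in[-\frac12,0]$, and so $S_+\le0$ or $S_-\le0$.

Fix either sign and call the summands $Y_u$. They are independent and lie in $[-1,1]$. Since $2\eps\pm a_u\in[\eps,\frac12-\eps]$, we obtain from \eqref{eq:mean} that
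\[
\bbE Y_u=\rho\sin\big(2\pi(2\eps\pm a_u)\big)\ge\rho\sin(2\pi\eps)\ge4\rho\eps .
\]
Put $t=2\rho\eps\le 1$. The inequality $e^{-v}\le1-v+v^2$, valid for $|v|\le1$, yields $\bbE e^{-tY_u}\le1-2t^2+t^2\le e^{-t^2}$. There are at least $k$ summands, so $\Pr(S_\pm\le0)\le\bbE e^{-tS_\pm}\le e^{-kt^2}$. Adding the two probabilities proves the lemma.
\end{proof}

\subsection{Unwrapping the denoised samples}
The second stage adds no error. This is the principle behind Itoh's condition \cite{Itoh}, and with the update in the form \eqref{eq:unwrap} it needs no case analysis.

\begin{lemma}[Unwrapping]\label{lem:unwrap}
Suppose that $\frac{M}{m-1}\le\eps\le\frac1{10}$ and that $|\theta(x)|<2\eps$ for all $x\in\calX$. Then there is $q^\star\in\bbZ$ such that $\ftil+q^\star=f+\theta$ on $\calX$.
\end{lemma}
\begin{proof}
Let $q^\star=f(0)+\theta(0)-\ghat(0)\in\bbZ$ and $F=f+\theta-q^\star$. Then $F(0)=\ghat(0)$, and for $x\neq0$,
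\[
F(x)\in\ghat(x)+\bbZ,\qquad |F(x)-F(x^-)|<\eps+4\eps\le\tfrac12 .
\]
So $F(x)$ is the unique point of $\ghat(x)+\bbZ$ nearest to $F(x^-)$. Thus $F$ satisfies the recursion \eqref{eq:unwrap}, and $F=\ftil$.
\end{proof}

\subsection{Main result: Putting it together}
It remains to insert the parameters of \cite[Corollary 2 and Theorem 4]{FT}. With $A=\frac{4\pi^2\sigma^2+2}{3}+\pi\sigma$, these are
\begin{equation}\label{eq:params}
\delta(n)=6(8\pi M)^{\frac d{d+2}}(32A)^{\frac2{d+2}}\Big(\frac{\log n}{n}\Big)^{\frac1{d+2}},\qquad
k^\star=n^{\frac2{d+2}}(\log n)^{\frac d{d+2}}\Big(\frac{dA}{\pi M}\Big)^{\frac{2d}{d+2}}.
\end{equation}

\begin{theorem}[Main result]\label{thm:main}
Let $\sigma\le\frac1{2\pi}$ and $n=m^d\ge2^d$, and run the algorithm with $k=\lceil k^\star\rceil\in[n]$. If $\delta(n)\le2$, then with probability at least $1-1/n$ there is $q^\star\in\bbZ$ such that
\begin{equation}\label{eq:main}
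|\ftil(x)+q^\star-f(x)|=d_w\big(\ghat(x),f(x)\bmod1\big)<\frac{\delta(n)}{10},\qquad\forall x\in\calX.
\end{equation}
\end{theorem}
\begin{proof}
Write $\delta=\delta(n)$ and take $\eps=\delta/20\le\frac1{10}$. The number $c=(d/4)^{\frac2{d+2}}$ satisfies $c\le2$ and $c^d\ge\frac1{16}$. Since $A\ge\frac23$, the definitions \eqref{eq:params} give
\[
M\Big(\frac{k^\star}{n}\Big)^{1/d}=\frac{c\,\delta}{48\pi}\le\frac\eps2,
\qquad
k^\star\delta^2=c^d(192A)^2\log n\ge1024\log n .
\]
The second relation shows that $k\ge2$. Using $k-1<k^\star$, $m-1\ge m/2$ and $\rho^2\ge1/e$, we find
\[
\frac M{m-1}\le\frac{M(k-1)^{1/d}}{m-1}\le2M\Big(\frac{k^\star}n\Big)^{1/d}\le\eps,
\qquad
4\rho^2k\eps^2\ge\frac{1024}{100e}\log n\ge3\log n .
\]
By Lemma~\ref{lem:denoise} and a union bound, $|\theta(x)|<2\eps$ holds for all $x\in\calX$, except with probability at most $2n\cdot n^{-3}\le1/n$. Lemma~\ref{lem:unwrap} then gives \eqref{eq:main}.
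\end{proof}

This contains both assertions of \cite[Theorem 4]{FT}. There, the two quantities in \eqref{eq:main} are bounded by $\delta(n)/4$, and the bound for $\ftil$ has the additional hypothesis $\delta(n)+\frac{2M}{m-1}<1$. Theorem~\ref{thm:informal} follows because $\delta(n)\to0$ and $k^\star/n\to0$.

\begin{remark}
The requirement $k\le n$ is implicit in \cite{FT}, since otherwise there are no $k$ nearest neighbors. Also, the minimization in the proof of \cite[Corollary 2]{FT} produces $2dA$ where the stated $k^\star$ has $dA$. The proof above covers that choice as well, upon taking $c=(d/2)^{\frac2{d+2}}$.
\end{remark}

\begin{remark}
Lemma~\ref{lem:denoise} only needs the $\eta_x$ to be independent, with each $\bbE e^{\iota2\pi\eta_x}$ real and at least $\rho>0$. It therefore applies to Gaussian noise of any variance. It also applies, with $\rho=1-p$, to the model of \cite{CT} in which each sample is replaced by a uniform random value with probability $p<1$.
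\end{remark}

\subsection{Estimating $f$ on the whole cube}
Let $\calQ$ be a linear operator which extends grid values to a function on $[0,1]^d$ and reproduces constants. On the event in the proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:unwrap} gives
\[
\calQ(\ftil)+q^\star-f=\calQ(\theta)+(\calQ(f)-f).
\]
For a quasi-interpolant $\calQ$, the triangle inequality now yields \cite[Theorem 5]{FT}, just as in that paper. Multilinear interpolation is already enough. It takes convex combinations of the values at the corners of each cell, so $\norm{\calQ(\theta)}_\infty<2\eps$ and $\norm{\calQ(f)-f}_\infty\le\frac M{m-1}\le\eps$. Hence $\|\calQ(\ftil)+q^\star-f\|_\infty<\frac3{20}\delta(n)$.

\section{Analysis of the SDP relaxation on a graph}\label{sec:sdp}
We now turn to the second result. The argument takes place entirely in the primal problem.

\subsection{Problem setup}
Let $G=([n],E)$ be any undirected graph with combinatorial Laplacian $L$ and maximum degree $\Delta$, and let $z\in\bbT_n$. Each $g\in\bbT_n$ gives a feasible point of \eqref{prog:sdp}, namely
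\begin{equation}\label{eq:lift}
X(g)=\begin{pmatrix}gg^*&g\\g^*&1\end{pmatrix},\qquad\text{with}\qquad \Tr(TX(g))=\norm{g-z}_2^2+\lambda g^*Lg-2n .
\end{equation}
In general, $X$ is feasible if and only if $X_{ij}=\ip{v_i}{v_j}$ for some unit vectors $v_1,\dots,v_{n+1}\in\mathbb{C}^{n+1}$. Writing $b=v_{n+1}$, the objective becomes
\begin{equation}\label{eq:gram}
\Tr(TX)=2\lambda\sum_{\{i,j\}\in E}\big(1-\real\ip{v_i}{v_j}\big)-2\sum_{i=1}^n\real\ip{v_i}{z_ib}.
\end{equation}

\subsection{Tightness via a maximum principle}
We show that at an optimum, no $v_i$ can leave the complex line spanned by $b$.

\begin{theorem}\label{thm:sdp}
Let $\lambda\ge0$ satisfy $\lambda\Delta\le\frac12$. For every $z\in\bbT_n$, \eqref{prog:sdp} has exactly one solution. It equals $X(\ghat)$, where $\ghat\in\bbT_n$ is the unique solution of \eqref{prog:qcqp}.
\end{theorem}
\begin{proof}
The feasible set is compact, so a solution exists. Let $X$ be any solution, with vectors $v_i$ as above. For $i\in[n]$, the part of \eqref{eq:gram} which depends on $v_i$ is $-2\real\ip{v_i}{w_i}$, where
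\[
w_i=z_ib+\lambda\sum_{j:\{i,j\}\in E}v_j .
\]
No other unit vector in place of $v_i$ does better, so $w_i=\norm{w_i}_2v_i$.

Let $P$ be the orthogonal projection onto $b^\perp$, and choose $i\in[n]$ to maximize $p=\norm{Pv_i}_2$. Suppose that $p>0$. Then
\[
\norm{w_i}_2\,p=\norm{Pw_i}_2\le\lambda\Delta\, p,
\]
so $\norm{w_i}_2\le\frac12$. This leads to the contradiction
\[
\tfrac12\le1-\lambda\Delta\le|\ip{w_i}{b}|=\norm{w_i}_2\sqrt{1-p^2}<\tfrac12 .
\]
Hence $p=0$. So $v_j=g_jb$ with $|g_j|=1$ for all $j\in[n]$, which means that $X=X(g)$.

If $X(g)$ and $X(g')$ are solutions, then so is their average, which must therefore have the same form. Its last column gives $|g_j+g_j'|=2$ for all $j$, so $g=g'$. Thus the solution is unique, and the assertion about \eqref{prog:qcqp} follows from \eqref{eq:lift}.
\end{proof}

The hypotheses of \cite[Theorem 7]{FT} include $\lambda\Delta\le\frac18$, and its conclusion is that of Theorem~\ref{thm:sdp}. It is therefore a special case.

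\begin{remark}[The constant $1/2$ is optimal]
Let $G$ be a $\Delta$-regular bipartite graph, let $z$ equal $1$ on the first side and $-1$ on the second, and suppose that $\tau=\lambda\Delta>\frac12$. The objective of \eqref{prog:qcqp} is
\[
\frac1\Delta\sum_{\{i,j\}\in E}\big(|g_i-1|^2+|g_j+1|^2+\tau|g_i-g_j|^2\big),
\]
where $i$ denotes the endpoint on the first side. If $g$ is real, then each summand is at least $\min\{4,4\tau\}$. Now take $g=e^{\iota\alpha}$ on the first side and $g=-e^{-\iota\alpha}$ on the second, with $\cos\alpha=\frac1{2\tau}$. Each summand then equals $4-\frac1\tau<\min\{4,4\tau\}$. So no minimizer is real. The objective is invariant under conjugation, hence \eqref{prog:qcqp} has at least two solutions and the conclusion of Theorem~\ref{thm:sdp} fails.
\end{remark}

\section{Discussion}\label{sec:discussion}
We close by comparing our proofs with the existing ones and by noting what they leave open.

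\subsection{Related work}
\begin{enumerate}
\item The algorithm, the error rate and the parameters \eqref{eq:params} are due to Fanuel and Tyagi \cite{FT}. Their analysis of the first stage rescales the local average by $e^{2\pi^2\sigma^2}$ and splits its error into a bias and a centered sum. It applies Bernstein's inequality to the real and imaginary parts of the latter, invokes a projection inequality of Liu, Yue and So \cite{LYS}, and converts chord length to arc length. Here, the identity \eqref{eq:signs} and one exponential moment replace these steps. (Bernstein's inequality gives their intermediate Theorem~3 a finer dependence on small $\sigma$ than Lemma~\ref{lem:denoise} has, but this is not retained in their main theorem, where $A\ge\frac23$.) Their analysis of the second stage, in Lemmas~2--5, uses a case distinction on integer parts and a nested induction. Lemma~\ref{lem:unwrap} is a condensed form of the same idea, which goes back to Itoh \cite{Itoh}.

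\item In a sequel, Fanuel and Tyagi \cite{FT2} treat univariate H\"older functions with local polynomial estimators, again through a bias--variance decomposition, Bernstein's inequality and the projection inequality. Tyagi \cite{T} proves $\ell_2$ denoising bounds for two other relaxations of \eqref{prog:qcqp}. We are not aware of an earlier proof of \cite[Theorem 4]{FT} or \cite[Theorem 7]{FT} by a different method.

\item Locating an estimator through the sign of its estimating function at two fixed points is a classical device for $M$-estimators; see Huber \cite{Huber}, and Catoni \cite{Catoni} for a non-asymptotic use. On the circle, Hotz, Kelma and Wieditz \cite{HKW} obtain confidence sets for the mean direction of i.i.d.\ data by applying Hoeffding's inequality to the component of the sample mean orthogonal to a candidate direction. Lemma~\ref{lem:denoise} adapts this idea to local averages, with the test directions tilted far enough to absorb the bias. Its last step is the usual Chernoff argument.

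\item The tightness proof in \cite{FT} follows the dual certificate method of Bandeira, Boumal and Singer \cite{BBS}. It combines an $\ell_\infty$ error bound for \eqref{prog:qcqp}, the KKT conditions, first and second order optimality conditions on $\bbT_n$, and a Schur complement estimate. None of these is needed for Theorem~\ref{thm:sdp}. The Gram representation we use is standard \cite{GW}, and $w_i=\norm{w_i}_2v_i$ is the fixed point equation of the Mixing method of Wang, Chang and Kolter \cite{WCK}. What we add is the maximum principle for $\norm{Pv_i}_2$. A different semidefinite relaxation of the same problem, with one $3\times3$ constraint per edge, was proposed by Condat \cite{Condat}.
\end{enumerate}

\subsection{Future directions}
The proof of Lemma~\ref{lem:denoise} relies on the averaging weights being nonnegative. It would be interesting to find an equally direct argument for the signed weights used in \cite{FT2}. As for the SDP, the range $\lambda\Delta\le\frac12$ in Theorem~\ref{thm:sdp} cannot be enlarged for arbitrary data, whereas the choice of $\lambda$ made in \cite{T} for the path graph grows with $n$. Tightness for such $\lambda$, with a smooth signal and random noise, is covered neither by \cite{FT} nor by the present paper.

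\begin{thebibliography}{99}
\bibitem{BBS} A.~S. Bandeira, N.~Boumal and A.~Singer. Tightness of the maximum likelihood semidefinite relaxation for angular synchronization. \emph{Mathematical Programming}, 163:145--167, 2017.

\bibitem{Catoni} O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 48(4):1148--1185, 2012.

\bibitem{Condat} L.~Condat. Tikhonov regularization of circle-valued signals. \emph{IEEE Transactions on Signal Processing}, 70, 2022. arXiv:2108.02602.

\bibitem{CT} M.~Cucuringu and H.~Tyagi. Provably robust estimation of modulo 1 samples of a smooth function with applications to phase unwrapping. \emph{Journal of Machine Learning Research}, 21(32):1--77, 2020.

\bibitem{FT} M.~Fanuel and H.~Tyagi. Denoising modulo samples: $k$-NN regression and tightness of SDP relaxation. \emph{Information and Inference}, published online 2021. arXiv:2009.04850.

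\bibitem{FT2} M.~Fanuel and H.~Tyagi. Recovering H\"older smooth functions from noisy modulo samples. arXiv:2112.01610, 2021.

\bibitem{GW} M.~X. Goemans and D.~P. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. \emph{Journal of the ACM}, 42(6):1115--1145, 1995.

\bibitem{HKW} T.~Hotz, F.~Kelma and J.~Wieditz. Non-asymptotic confidence sets for circular means. \emph{Entropy}, 18(10):375, 2016.

\bibitem{Huber} P.~J. Huber. Robust estimation of a location parameter. \emph{Annals of Mathematical Statistics}, 35(1):73--101, 1964.

\bibitem{Itoh} K.~Itoh. Analysis of the phase unwrapping algorithm. \emph{Applied Optics}, 21(14):2470, 1982.

\bibitem{LYS} H.~Liu, M.-C. Yue and A.~M.-C. So. On the estimation performance and convergence rate of the generalized power method for phase synchronization. \emph{SIAM Journal on Optimization}, 27(4):2426--2446, 2017.

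\bibitem{T} H.~Tyagi. Error analysis for denoising smooth modulo signals on a graph. arXiv:2009.04859, 2020.

\bibitem{WCK} P.-W. Wang, W.-C. Chang and J.~Z. Kolter. The Mixing method: low-rank coordinate descent for semidefinite programming with diagonal constraints. arXiv:1706.00476, 2017.
\end{thebibliography}

\end{document}
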